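\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\htop}{h_{top}}
\newcommand{\hloc}{h_{loc}}
\newcommand{\hcr}{h_{crit}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\im}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On local entropy and maximal measures for countable Markov chains
and interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the local entropy of a transitive topological Markov chain is its
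entropy at infinity; it is less than the Gurevich entropy exactly when the
graph is strongly positive recurrent. We disprove the conjecture of Buzzi and
Ruette that an interval map has a measure of maximal entropy whenever its local
entropy is less than its topological entropy. The counterexamples are mixing
and $C^r$, for any finite $r$. We prove that a continuous interval map has such
a measure if its entropy exceeds the sum of its local entropy and the entropy
of its critical set, and we determine all the values that these three numbers
take on $C^r$ maps without one.
\end{abstract}

\section*{Introduction}

This article deals with measures of maximal entropy, or \emph{maximal
measures}, for topological Markov chains on countable graphs and for continuous
maps of the interval. For both classes we ask what the local entropy $\hloc$
says about the existence of such a measure.

The Markov chain $\Gamma_G$ on a connected graph $G$ of finite entropy has a
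maximal measure if and only if $G$ is positive recurrent in the sense of
Vere-Jones \cite{Ver,Gur2}. In \cite{Rue2} Ruette proves that the inequality
$\hloc(\Gamma_G)<h(G)$ implies a stronger property, strong positive recurrence.
This property was later characterized by means of an entropy at infinity by
Buzzi \cite{Buz2} and by Iommi, Todd and Velozo \cite{ITV}. We compute
$\hloc(\Gamma_G)$ and find that it is this entropy at infinity. In particular
Ruette's condition is necessary as well as sufficient for strong positive
recurrence.

The motivation of \cite{Rue2} was the same implication for interval maps: does
$\hloc(f)<\htop(f)$ force $f$ to have a maximal measure? This is conjectured
for $C^r$ maps in \cite{Rue2}, where it is attributed to Buzzi, and for all
continuous maps by Buzzi and Ruette \cite{BR}; see also \cite{Rue1}. It is true
if $\hloc(f)=0$ \cite{Mis2}, hence for $C^\infty$ maps \cite{Buz1} (see
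\cite{DL} for recent finer results in that case). In finite smoothness two
criteria are known. Let $\hcr(f)$ be the topological entropy of the critical
set. Buzzi and Ruette \cite{BR} show that a $C^1$ map has a maximal measure if
\begin{equation}\label{eq:sum}
\htop(f)>\hloc(f)+\hcr(f),
\end{equation}
and they leave open whether this is optimal when $\hcr(f)>0$. Burguet
\cite{Bur} shows that a $C^r$ map, $r>1$, has one if
$\htop(f)>\frac1r\log\|f'\|_\infty$. The $C^r$ maps without maximal measure
built in \cite{Buz1,Rue1} satisfy $\hloc(f)=\htop(f)$, in agreement with the
conjecture.

We show that the conjecture is false for every finite $r$. The counterexamples
are topologically mixing, their local entropy can be arbitrarily small while
their entropy is arbitrarily large, and they can be chosen to realize equality
in both criteria above. We also prove that \eqref{eq:sum} ensures existence for
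every continuous map, without any differentiability. Together these results
give a complete answer. For $r<\infty$ and $0\le a,c\le h<\infty$, there is a
$C^r$ interval map with no maximal measure and with
$(\htop,\hloc,\hcr)=(h,a,c)$ if and only if $a>0$ and $h\le a+c$.

Section~\ref{sec:background} fixes the notation and recalls the results we use.
Section~\ref{sec:markov} contains the computation of the local entropy of a
Markov chain (Theorem~\ref{theo:markov}). In Section~\ref{sec:existence} we
apply it to the Markov diagram of a continuous interval map and obtain the
existence criterion (Theorem~\ref{theo:existence}). In
Section~\ref{sec:examples} we build the counterexamples
(Theorem~\ref{theo:mixing}) and prove the complete classification
(Theorem~\ref{theo:main}).

\section{Background}\label{sec:background}

\subsection{Entropy and local entropy}

Let $T$ be a continuous map of a metric space $(X,d)$. We put
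$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$ and write $B_n(x,\eps)$ for the open
ball of $d_n$, called a Bowen ball. A set is \emph{$(\delta,n)$-separated} if
its points are at $d_n$-distance at least $\delta$ from each other, and
$s_n(\delta,Y)$ is the largest cardinality of such a subset of $Y$. Define
\[
\htop(Y,T)=\lim_{\delta\to0}\limsup_{n\to\infty}\frac1n\log s_n(\delta,Y),
\]
\[
\hloc(T,\eps)=\lim_{\delta\to0}\limsup_{n\to\infty}
\frac1n\sup_{x\in X}\log s_n(\delta,B_n(x,\eps)),\qquad
\hloc(T)=\lim_{\eps\to0}\hloc(T,\eps).
\]
All measures are invariant probability measures, and $h_\mu$ is the entropy of
$\mu$. If $X$ is compact and $\hloc(T)=0$, there is a maximal measure
\cite{Mis2}. We use one half of Katok's entropy formula \cite{Kat}.

\begin{theo}[Katok]\label{theo:katok}
Let $X$ be compact and $\mu$ ergodic. If $Y_n$ are Borel sets with
$\liminf\mu(Y_n)>0$, then
$h_\mu\le\lim_{\delta\to0}\limsup_n\frac1n\log s_n(\delta,Y_n)$. In particular
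$h_\mu\le\htop(Y,T)$ whenever $\mu(Y)>0$.
\end{theo}

\subsection{Graphs and Markov chains}

We follow the conventions of \cite{Rue2}. An oriented graph $G$ has its
vertices in $\IN$ and is \emph{connected} if there is a path from any vertex to
any other. The space $\Gamma_G$ of two-sided infinite paths carries the shift
$\sigma$ and the distance
\[
d(\bar u,\bar v)=\sum_{n\in\IZ}2^{-|n|}\,|2^{-u_n}-2^{-v_n}|.
\]
We write $\hloc(\Gamma_G)$ for the local entropy of $\sigma$. If $V$ is a set
of vertices, $[V]$ is the set of paths with $u_0\in V$.

Let $G$ be connected. Its \emph{Gurevich entropy} $h(G)$ is the exponential
growth rate of the number of paths between two given vertices. It is also the
supremum of the entropies of the ergodic measures \cite{Gur1,Gur2}. If it is
finite, there are finitely many paths with given length and given ends. Let
$L_{uu}$ be the radius of convergence of the series counting the first return
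loops at $u$. The graph is \emph{strongly positive recurrent} if
$e^{-h(G)}<L_{uu}$ for all $u$.

\begin{theo}[Gurevich \cite{Gur2}, Ruette \cite{Rue2}]\label{theo:ruette}
Let $G$ be a connected graph of finite entropy. If $\hloc(\Gamma_G)<h(G)$, then
$G$ is strongly positive recurrent and $\Gamma_G$ has exactly one maximal
measure, which is ergodic.
\end{theo}

\subsection{Interval maps}

Let $f\colon[0,1]\to[0,1]$ be continuous. Its \emph{critical set} $C(f)$ is the
compact set of points having no neighbourhood on which $f$ is strictly
monotone. We put $\hcr(f)=\htop(C(f),f)$, and $\hcr(f)=0$ if $C(f)$ is empty.
Note that $\htop(Y,f)=\htop(f(Y),f)$ for every set $Y$.

\begin{lem}\label{lem:monotone}
If $f^i$ is monotone on $Y$ for $0\le i<n$, then $Y$ is the union of at most
$n/\delta+1$ sets of $d_n$-diameter less than $\delta$.
\end{lem}

\begin{proof}
Choose signs such that every term of $S=\sum_{i<n}\pm f^i$ is non decreasing on
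$Y$. Then $d_n(x,y)\le|S(x)-S(y)|$, and $S(Y)$ lies in an interval of length
$n$.
\end{proof}

We also use the classical horseshoe bound \cite{ALM}. If $f^n$ maps each of $m$
compact intervals with disjoint interiors homeomorphically onto an interval
containing them all, then the set of points whose $f^n$-orbit stays in their
union has entropy at least $\frac1n\log m$.

\section{The local entropy of a Markov chain}\label{sec:markov}

Let $V$ be a finite non empty set of vertices. A \emph{$V$-excursion} is a path
of positive length whose two ends are in $V$ and whose other vertices are not.
Let $t^V_{uv}(n)$ be the number of $V$-excursions of length $n$ from $u$ to
$v$, and
\[
\tau(V)=\max_{u,v\in V}\limsup_{n\to\infty}\frac1n\log^+t^V_{uv}(n)\le h(G).
\]
The \emph{$V$-trace} of a path is obtained by replacing each vertex outside $V$
with a symbol $*$. Two facts follow from the definition of $d$.
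\begin{itemize}
\item[(a)] Given $V$, there is $\eps>0$ such that two paths at distance less
than $\eps$ have the same $V$-trace at index $0$.
\item[(b)] Given $\delta>0$, there is $m$ such that, for all large enough $V$,
two paths with the same $V$-trace on $[-m,m]$ are at distance less than
$\delta$.
\end{itemize}
The lower bound in the next theorem is the argument of
\cite[Theorem~3.8]{Rue2}; the upper bound is the new part.

\begin{theo}\label{theo:markov}
If $G$ is a connected graph of finite entropy, then
\[
\hloc(\Gamma_G)=\inf_V\tau(V)=\lim_{q\to\infty}\tau(V_q),
\]
where $V_q$ is the set of vertices not exceeding $q$.
\end{theo}

\begin{proof}
Let $u,v\in V$ and fix a path from $v$ to $u$, of length $n_0$. Suppose that
$t=t_{uv}^V(n)\ge1$. Let $\Omega$ be the set of two-sided paths made of
excursions of length $n$ from $u$ to $v$, each followed by the fixed path, with
one excursion starting at index $0$. The set $\Omega$ is compact and
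$(\Omega,\sigma^{n+n_0})$ is a full shift on $t$ symbols. All its elements have
the same $V$-trace. Given $\eps$, if $V$ is large enough then by (b) $\Omega$
lies in a Bowen ball of radius $\eps$ of every order. Hence
$\hloc(\Gamma_G,\eps)\ge\frac{\log t}{n+n_0}$, and
$\hloc(\Gamma_G,\eps)\ge\tau(V)$. This gives
$\hloc(\Gamma_G)\ge\limsup_q\tau(V_q)$.

It remains to show that $\hloc(\Gamma_G)\le\tau$ for all $V$ and all
$\tau>\tau(V)$. Choose $N$ such that $t^V_{uv}(j)\le e^{\tau j}$ for $j\ge N$
and $u,v\in V$. There are finitely many $V$-excursions shorter than $N$. Let
$V'\supset V$ be a finite set containing their vertices, and let $\eps$ be
given by (a) for $V'$. Given $\delta$, let $m$ and $V''\supset V'$ be given by
(b). Then $s_n(\delta,B_n(\bar u,\eps))$ is at most $(\#V''+1)^{2m}$ times the
number of $V''$-traces on $[0,n)$ of the elements of $B_n(\bar u,\eps)$.

These elements have the same $V'$-trace on $[0,n)$. So they visit $V$ at the
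same times and at the same vertices. The visits cut $[0,n)$ into
$V$-excursions and at most two extreme stretches spent outside $V$. An
excursion of length $j<N$ is determined by the $V'$-trace, and for an excursion
of length $j\ge N$ there are at most $e^{\tau j}$ choices.

Consider an extreme stretch of length $j$. Its $V''$-trace is either constant
equal to $*$, or determined by the first and last times spent in $V''$ and the
path between them. This path avoids $V$ and joins two vertices
$x,y\in V''\setminus V$. Adding a shortest path from $V$ to $x$ and a shortest
path from $y$ to $V$ turns it into a $V$-excursion. So there are at most
$K(j+1)^2e^{\tau j}$ traces, where $K$ does not depend on $j$. Altogether
$s_n(\delta,B_n(\bar u,\eps))\le K'n^4e^{\tau n}$, with $K'$ independent of $n$
and $\bar u$.
\end{proof}

\begin{cor}\label{cor:markov}
Let $G$ be a connected graph of finite positive entropy.
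\begin{enumerate}
\item $G$ is strongly positive recurrent if and only if
$\hloc(\Gamma_G)<h(G)$. Otherwise $\hloc(\Gamma_G)=h(G)$.
\item Let $V$ be finite and non empty, $H\ge0$ and $\kappa>0$. If
$\nu([V])\ge\kappa$ for all ergodic $\nu$ with $h_\nu>H$, then
$\hloc(\Gamma_G)\le H$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\hloc(\Gamma_G)\le\tau(\{u\})=\max(0,-\log L_{uu})\le h(G)$, and
the last inequality is strict if $G$ is strongly positive recurrent. The other
implication is Theorem~\ref{theo:ruette}.

(ii) Average the uniform Bernoulli measure of the set $\Omega$ above under
$\sigma$. This gives an ergodic measure $\nu$ with
$h_\nu=\frac{\log t}{n+n_0}$ and $\nu([V])\le\frac{n_0+1}{n+n_0}$. For large
$n$ we get $h_\nu\le H$. Hence $\tau(V)\le H$.
\end{proof}

\begin{rem}
For infinite $G$, the entropy at infinity of \cite{ITV} is
$\delta_\infty=\liminf_q\delta_\infty(q)$. Here $\delta_\infty(q)$ is the
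limit, as $M\to\infty$, of the growth rate of the paths with ends in $V_q$ that
spend at most a proportion $1/M$ of their time in $V_q$. Long excursions are
such paths, and they exist since $G$ is infinite, so
$\delta_\infty(q)\ge\tau(V_q)$. Conversely such a path of length $n$ consists
of at most $(n+1)/M$ excursions. The choice of the cutting times and the
constant factor attached to each excursion contribute a growth rate that tends
to $0$ with $1/M$. Thus $\delta_\infty(q)=\tau(V_q)$ and
$\hloc(\Gamma_G)=\delta_\infty$. By \cite{ITV} this is also the entropy at
infinity of \cite{Buz2}. It is not the quantity given that name in the last
remark of \cite{Rue2}.
\end{rem}

\section{Existence of a maximal measure for interval maps}\label{sec:existence}

We follow the plan of Buzzi and Ruette \cite{BR}, which rests on Buzzi's
version \cite{Buz1} of Hofbauer's Markov diagram \cite{Hof}. They use the
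derivative, through Ruelle's inequality, to show that short intervals of
monotonicity are seldom visited. We observe instead that such a visit starts a
long shadowing of a critical orbit. We give all the proofs, since the
statements in \cite{BR} assume that $f$ is $C^1$.

\subsection{Shadowing of critical orbits}

Let $f\colon[0,1]\to[0,1]$ be continuous and let $H$ be a real number with
$H>\hloc(f)+\hcr(f)$. Fix $\gamma>0$ and $\eps>0$ such that
\[
\hloc(f,4\eps)+\hcr(f)+2\gamma<H.
\]
Let $Z$ be the union of $C(f)$ and a finite set containing $0$ and $1$, chosen
so that the components of $[0,1]\setminus Z$ have length at most $\eps$. Then
$\htop(Z,f)=\hcr(f)$. An \emph{orbit} is a sequence $(x_n)_{n\in\IZ}$ with
$f(x_n)=x_{n+1}$. A measure $\mu$ has a natural extension $\hat\mu$ to the
space of orbits.

\begin{defi}
An interval of integers $[s,t]$ is a \emph{block} of the orbit $(x_n)$ if there
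is $z\in Z$ such that $|f^j(z)-x_{s+j}|\le\eps$ for $0\le j\le t-s$. The orbit
is \emph{$N$-free} if $0$ belongs to no block of cardinality at least $N$.
\end{defi}

Singletons are blocks, and so are the initial segments of a block.

\begin{lem}\label{lem:free}
There exist $N$ and $\kappa>0$ such that, for every ergodic $\mu$ with
$h_\mu>H$, the set of $N$-free orbits has $\hat\mu$-measure at least $\kappa$.
\end{lem}

\begin{proof}
Choose $K\ge1$ such that, for all $m\ge1$, $Z$ is a union of at most
$Ke^{m(\hcr(f)+\gamma)}$ sets of $d_m$-diameter at most $\eps$. Put
$\Theta(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$ and choose
$0<\beta<1/2$ with $\Theta(\beta)+\beta\log K<\gamma$. Take $N\ge4/\beta$ and
$\kappa=\beta/2$.

Suppose that $\mu$ is ergodic and that the $N$-free orbits have measure less
than $\kappa$. For some $N'$, with probability greater than $1-\kappa$, the
time $0$ lies in a block of cardinality between $N$ and $N'$. Let $Y_n$ be the
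set of points $x_0$ for which all but at most $\kappa n$ elements of $[0,n)$
are covered by blocks of cardinality at least $N$ contained in $[0,n)$. By the
ergodic theorem $\mu(Y_n)\to1$.

For $x_0\in Y_n$, take a minimal family of these blocks with the same union. No
time is in three of them, so there are at most $2n/N$ of them. Cut each one
where the next one starts, and add the uncovered times as singletons. This
gives a partition of $[0,n)$ into at most $\beta n$ blocks.

There are at most $e^{n\Theta(\beta)}$ partitions of $[0,n)$ into at most
$\beta n$ intervals. The points $x_0$ having a given one as a partition into
blocks are covered by at most $K^{\beta n}e^{n(\hcr(f)+\gamma)}$ sets of
$d_n$-diameter at most $3\eps$. Each of these sets lies in a Bowen ball of
radius $4\eps$. Theorem~\ref{theo:katok} gives
$h_\mu\le\hcr(f)+2\gamma+\hloc(f,4\eps)<H$.
\end{proof}

\subsection{The Markov diagram}

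The components of $[0,1]\setminus Z$ are called \emph{letters}; $f$ is strictly
monotone on each of them. For a word $w=A_0\dots A_m$ put
\[
[w]=\bigcap_{j=0}^mf^{-j}(A_j),\qquad \im{w}=f^m([w]).
\]
The word is \emph{admissible} if $[w]\neq\emptyset$, and then both sets are
open intervals. One has $\im{wA}=f(\im w)\cap A$, and adding letters on the
left can only decrease $\im w$. For admissible $w$, let $\red(w)$ be the
shortest suffix $w'$ of $w$ with $\im{w'}=\im w$. Then
$\red(\red(w)A)=\red(wA)$. The graph $\CD$ has for vertices the admissible
words with $\red(w)=w$, and it has an arrow $w\to\red(wA)$ whenever $wA$ is
admissible.

\begin{lem}\label{lem:block}
Let $(x_n)$ be an orbit with $x_n\in A_n$ for all $n$, and let $m\ge1$. If
$\im{A_{-m}\dots A_0}\ne\im{A_{-m+1}\dots A_0}$, then $[-m,0]$ is a block.
\end{lem}

\begin{proof}
The interval $f(A_{-m})$ meets $Y=[A_{-m+1}\dots A_0]$ and does not contain it.
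So $f(z)\in Y$ for an endpoint $z\in Z$ of $A_{-m}$. Then
$f^j(z)\in\overline{A_{-m+j}}$ for $0\le j\le m$.
\end{proof}

\begin{prop}\label{prop:diagram}
To each ergodic measure $\nu$ on $\Gamma_\CD$ with $h_\nu>0$ one can associate
an ergodic measure $\pi\nu$ of $f$ so that the following properties hold.
\begin{enumerate}
\item $h_{\pi\nu}=h_\nu$.
\item Every ergodic measure $\mu$ of $f$ with $h_\mu>H$ is of the form
$\pi\nu$.
\item There is a finite set of vertices $F$ such that $\nu([F])\ge\kappa$
whenever $h_\nu>H$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $(w_n)\in\Gamma_\CD$ and let $A_n$ be the last letter of $w_n$. For
$s<n$ we have $w_n=\red(w_sA_{s+1}\dots A_n)$. Taking $s$ far enough shows that
$w_n$ is a suffix of $\dots A_{n-1}A_n$. The same holds for each $w_s$, so
\begin{equation}\label{eq:lift}
w_n=\red(A_{n-m}\dots A_n)\quad\text{for all large }m.
\end{equation}
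Thus the letters determine the path.

The sets $X_n=\bigcap_{t\ge n}\overline{[A_n\dots A_t]}$ are non empty compact
intervals and $f(X_n)\subset X_{n+1}$. Distinct words of the same length have
disjoint cylinders. So $X_0$ is a point for all but countably many sequences
$(A_t)_{t\ge0}$, and a given point lies in $X_0$ for at most two sequences.
Each sequence has $\nu$-probability zero, since otherwise $\nu$ would be
periodic by recurrence and ergodicity. Hence almost surely $X_n=\{x_n\}$ for an
orbit $(x_n)$, and the law $\pi\nu$ of $x_0$ is ergodic and has no atom. In
particular $x_n$ is almost surely not an endpoint of a letter, so $x_n\in A_n$
and the orbit determines the path. Therefore $\nu$ is isomorphic to the natural
extension of $\pi\nu$.

(ii) By Theorem~\ref{theo:katok}, $\mu(Z)=0$, so almost every orbit has a
sequence of letters $(A_n)$. By Lemmas~\ref{lem:free} and~\ref{lem:block}, with
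positive probability $\im{A_{-m}\dots A_0}$ is constant for large $m$. This
property passes from an orbit to its shift, so it holds almost surely. Formula
\eqref{eq:lift} then defines a path, whose law $\nu$ is ergodic. The points
with a given sequence $(A_t)_{t\ge0}$ form a set of zero entropy by
Lemma~\ref{lem:monotone}, hence of zero $\mu$-measure. So $X_0=\{x_0\}$ almost
surely, $\nu$ is isomorphic to $\hat\mu$, and $\pi\nu=\mu$.

(iii) Choose $\zeta>0$ such that $|x-y|\le\zeta$ implies $d_N(x,y)\le\eps$. Let
$F$ be the finite set of vertices having at most $N$ letters, all of length at
least $\zeta$. Suppose that $w_0=A_{-m}\dots A_0$ is not in $F$. If $m\ge N$,
then $[-m,0]$ is a block by Lemma~\ref{lem:block}. If $m<N$, some $A_{-j}$ with
$0\le j<N$ is shorter than $\zeta$. Then $x_{-j}$ is within $\zeta$ of $Z$, and
$[-j,-j+N-1]$ is a block containing $0$. In both cases the orbit is not
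$N$-free. We conclude by Lemma~\ref{lem:free}.
\end{proof}

\subsection{The existence criterion}

\begin{theo}\label{theo:existence}
Let $f\colon[0,1]\to[0,1]$ be a continuous map such that
$\htop(f)>\hloc(f)+\hcr(f)$. Then $f$ has a finite non zero number of ergodic
maximal measures. If $f$ is transitive, it has exactly one.
\end{theo}

\begin{proof}
Since $\hloc(f)$ is finite, so is $\htop(f)$, as one sees by covering $[0,1]$
with Bowen balls of a fixed small radius. Choose $H<\htop(f)$ as above. An
ergodic measure on $\Gamma_\CD$ is carried by a connected component of $\CD$.
By Proposition~\ref{prop:diagram} and the variational principle, $\htop(f)$ is
the supremum of the entropies of the components. A component $G$ with $h(G)>H$
meets $F$, so there are finitely many of them. It satisfies
$\hloc(\Gamma_G)\le H$ by Corollary~\ref{cor:markov}(ii), so it has exactly one
maximal measure by Theorem~\ref{theo:ruette}. The ergodic maximal measures of
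$f$ are the images under $\pi$ of those of the components of greatest entropy.

For uniqueness we argue as in \cite{BR}. Let $f$ be transitive, let $G_1,G_2$
be components of greatest entropy, $w$ a vertex of $G_1$ and $\nu$ the maximal
measure of $G_2$. By transitivity, $\bigcup_kf^k(\im w)$ is dense and is a
finite union of intervals, so it misses only finitely many points. The sets
$f^j(Z)$ are $\pi\nu$-null by Theorem~\ref{theo:katok}. So for $\nu$-almost
every path $(w_n)$ we have $x_0=f^k(y)$ for some $k$ and some $y\in\im w$ whose
iterates avoid $Z$. Following the letters of $y$ leads from $w$ to a vertex
$w'$ with $x_0\in\im{w'}$. For large $n$ the interval $[A_0\dots A_n]$ is
contained in $\im{w'}\cap\im{w_0}$, and then
$\red(w'A_1\dots A_n)=\red(A_0\dots A_n)=w_n$. Hence there is a path from $G_1$
to $G_2$. By symmetry $G_1=G_2$.
\end{proof}

\section{Interval maps without maximal measure}\label{sec:examples}

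In the examples of Buzzi \cite{Buz1} and Ruette \cite{Rue1}, which go back to
an idea of Misiurewicz \cite{Mis1}, tiny oscillations are sent near a repelling
fixed point that brings them back to unit size. We replace the fixed point with
a repelling Cantor set and spread the oscillations along it. There are about
$e^{(h-a)n}$ places where an oscillation of order $n$ occurs, and each has
about $e^{an}$ laps. The first return loops grow at rate $h$, and we make them
form a transient loop graph as in \cite[Example~2.9]{Rue2}. But a Bowen ball
sees only one place at a time, so the local entropy is $a$.

\begin{theo}\label{theo:mixing}
For every integer $r\ge2$ and every $\eta>0$ there is $h_0$ with the following
property. Suppose that
\[
h\ge h_0,\qquad 0<a\le h,\qquad h-a\le c\le h-\eta,\qquad \Lambda\ge e^{rh}.
\]
Then there is a topologically mixing $C^r$ map $f\colon[0,1]\to[0,1]$ with no
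maximal measure such that
\[
\htop(f)=h,\qquad\hloc(f)=a,\qquad\hcr(f)=c,\qquad\|f'\|_\infty=\Lambda.
\]
\end{theo}

By \cite{Bur}, the condition on $\Lambda$ cannot be relaxed. The proof occupies
the next three subsections, where ``$h$ is large'' refers to a bound depending
only on $r$ and $\eta$.

\subsection{Construction of the map}\label{subsec:construction}

Let $k\ge 2$ be the even integer with $e^c\le k<e^c+2$, and put
$\theta=(1+e^{-\eta})/2<1$. Since $h$ is large,
\begin{equation}\label{eq:theta}
(k+1)e^{-h}\le\theta.
\end{equation}

Let $p=2r+1$. We use three increasing $C^\infty$ homeomorphisms of $[0,1]$. Two
of them are
\[
\psi_0(x)=1-(1-x)^p,\qquad\psi(x)=\frac{x^p}{x^p+(1-x)^p}.
\]
For the third, compose the convex function $(x(1-x))^{-r}$ with a smooth convex
non decreasing function that is first constant and eventually the identity. We
obtain a positive convex function $\chi$ on $(0,1)$, symmetric about $1/2$,
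constant on $[\frac14,\frac34]$ and equal to $(x(1-x))^{-r}$ near $0$ and $1$.
Let $\varphi$ be the homeomorphism whose derivative is proportional to
$\chi^{-2}$. Its maximal slope $b\in[1,2]$ is attained on all of
$[\frac14,\frac34]$, and $\varphi([\frac14,\frac34])\supset[\frac14,\frac34]$.

A map is \emph{flat} at a point if its derivatives of orders $1,\dots,r$ vanish
there. Thus $\psi$ and $\varphi$ are flat at $0$ and $1$, and $\psi_0$ is flat
at $1$. A \emph{copy} of a map is its composition with affine bijections on
both sides.

\medskip\noindent\textbf{The first $k+1$ branches.}
Let $\ell=b/\Lambda$; as $h$ is large, $k\ell\le1/2$. Let
$J\subset[\frac14,\frac34]$ be the closed interval of length $k\ell$ centred at
$1/2$, cut from left to right into closed intervals $I_1,\dots,I_k$ of length
$\ell$. Put $I_0=[0,\min J]$ and $W=[\max J,1]$. Let $f$ map $I_0$ onto $[0,1]$
by the increasing copy of $\psi_0$ that fixes $0$ and is flat at $\min J$. For
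$1\le j\le k$, let $f$ map $I_j$ onto $[0,1]$ by a copy of $\varphi$,
decreasing for odd $j$ and increasing for even $j$. Then $f$ is $C^r$ on
$I_0\cup J$, $f(\max J)=1$ and $f(x)\ge2x$ on $I_0$. On each interval
$I_j\cap f^{-1}(J)$, $j\ge1$, the map $f$ is affine with slope $\pm\Lambda$.

For $v\in\{1,\dots,k\}^n$, $n\geq 0$, let $I_v$ be the set of $x$ with
$f^{i-1}(x)\in I_{v_i}$ for $1\le i\le n$. If $n\ge1$, then $f^{n-1}$ maps
$I_v$ affinely onto $I_{v_n}$, so $|I_v|\le2\Lambda^{-n}$. The intervals
\[
U(v,Q)=I_v\cap f^{-n}(Q),\qquad Q\in\{I_0,W\},
\]
are called the \emph{pieces of order $n$}. The pieces have disjoint interiors.
Their total length is $1$, because $k<\Lambda$ and so almost no orbit stays in
$J$.

\medskip\noindent\textbf{Multiplicities.}
For $n\ge1$ let $\CL_n$ be the set of $v\in\{1,\dots,k\}^n$ such that $v_i=1$
whenever $\lfloor ic/\log k\rfloor=\lfloor(i-1)c/\log k\rfloor$. A non empty
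prefix of a word of $\CL_n$ is in the corresponding $\CL_m$, and
$e^{cn}/k<\#\CL_n\le e^{cn}$. Choose $\CL_n'\subset\CL_n$ of cardinality
$\lceil e^{(h-a)n}/k\rceil\le e^{(h-a)n}$ and put
\[
M_n=1+2\left\lfloor\frac{e^{an}}{3n^3}\right\rfloor\le e^{an}.
\]
We give each piece $U$ an odd multiplicity $M(U)$. It is $M_n$ if $U=U(v,W)$
with $v\in\CL'_n$, it is $\min(3,M_n)$ if $U=U(v,W)$ with
$v\in\CL_n\setminus\CL_n'$, and it is $1$ otherwise. Let $m_n$ be the sum of
$M(U)-1$ over the pieces of order $n$. Then $m_0=0$ and
\begin{equation}\label{eq:mn}
m_n\le2k^n+\frac{e^{hn}}{n^3}\quad(n\ge1),\qquad
\lim_{n\to\infty}\frac1n\log m_n=h.
\end{equation}

\noindent\textbf{The map on $W$.}
Put $\ell_n=\gamma(n+1)\Lambda^{-n/r}$, where $\gamma$ is defined by
$\sum_n(2k^n+m_n)\ell_n=|W|$. By \eqref{eq:theta} and \eqref{eq:mn},
\[
\sum_{n\ge0}(2k^n+m_n)(n+1)\Lambda^{-n/r}\le4(1-\theta)^{-2}+3.
\]
As $|W|\ge1/4$, $\gamma$ has a positive lower bound depending only on $\eta$.

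Let $\Phi\colon W\to[0,1]$ be the decreasing homeomorphism such that each piece
$U$ of order $n$ is the affine image of an interval $W_U$ of length
$M(U)\ell_n$. It is obtained by integrating the density $|W_U|/|U|$ on $U$ and
inverting. Cut $W_U$ into $M(U)$ intervals of length $\ell_n$, the \emph{laps
above $U$}. Let $f$ map each of them onto $U$ by a copy of $\psi$, alternately
decreasing and increasing. Since $M(U)$ is odd, $f=\Phi$ at the ends of $W_U$.
On the rest of $W$ we put $f=\Phi$. The map $f$ is continuous, because
$|f-\Phi|\le|U|$ on $W_U$, and $f(1)=0$.

\begin{lem}\label{lem:smooth}
The map $f$ is $C^r$, it is flat at $1$, and $\|f'\|_\infty=\Lambda$.
\end{lem}

\begin{proof}
On a lap of order $n$ we have, for $1\le j\le r$,
\[
|f^{(j)}|\le2\Lambda^{-n}\ell_n^{-j}\|\psi^{(j)}\|_\infty\le\frac B{n+1},
\]
where $B$ depends only on $r$ and $\eta$. Let $g_U\colon W\to\mathbb R$ be
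equal to $0$ on the left of $W_U$, to $f-\max U$ on $W_U$ and to $-|U|$ on the
right of $W_U$. It is $C^r$, and flat outside the interior of $W_U$. The series
$\sum g_U$ converges uniformly since $\sum|U|=1$. So does $\sum g_U^{(j)}$ for
$1\le j\le r$, because its terms are non zero on disjoint sets and their norms
tend to $0$. The functions $f$ and $1+\sum g_U$ agree on the dense set
$\bigcup W_U$, hence on $W$. So $f$ is $C^r$ on $W$ and flat at both ends, and
it is $C^r$ on $[0,1]$. Finally $|f'|\le4p$ on $I_0$, $|f'|\le B$ on $W$ and
$\max_J|f'|=\Lambda$, while $\Lambda\ge\max(4p,B)$ as $h$ is large.
\end{proof}

\subsection{The map is mixing}

Let $E=\bigcup_{n\geq0}f^{-n}(0)$. This set is countable, since every point has
countably many preimages. It contains the endpoints of the intervals
$I_0,\dots,I_k,W$, of the pieces and of the laps.

For a compact interval $Y$ in the interior of $Q=[\alpha,\beta]$, let
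\[
|Y|_Q=\int_Y\Big(\frac1{x-\alpha}+\frac1{\beta-x}\Big)dx
\]
be its hyperbolic length in $Q$. It increases when $Q$ shrinks. A copy of
$\psi$ multiplies hyperbolic lengths by $p$, since $\psi$ is the multiplication
by $p$ in the coordinate $\log\frac x{1-x}$. The functions $(\psi_0')^{-1/2}$
and $(\varphi')^{-1/2}$ are convex, that is, $\psi_0$ and $\varphi$ have non
positive Schwarzian derivative. Therefore, if $g$ is a copy of one of them
restricted to an interval $Q$, then $|g(Y)|_{g(Q)}\ge|Y|_Q$
\cite[Chapter~IV]{MS}.

\begin{lem}\label{lem:exact}
Every non degenerate interval has an iterate equal to $[0,1]$. In particular
$f$ is topologically mixing.
\end{lem}

\begin{proof}
The map $f$ is constant on no interval, and $f(x)\ge2x$ on $I_0$. So it is
enough to prove that $E$ is dense.

Let $Q\in\{I_0,\dots,I_k,W\}$. We claim that the intervals in $Q\setminus E$
have bounded hyperbolic length in $Q$. The set $E$ contains the backward orbit
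$(e_m)$ of $1$ under $f|_{I_0}$, which satisfies $e_m\to0$ and
$e_m/e_{m+1}\to f'(0)$. Let $x_0$ be an endpoint of $Q$. The two ends of $W$
belong to the laps above the pieces of order $0$. Hence for $g=f$ or $g=f^2$ we
have $g(x)\sim C|x-x_0|^\omega$ as $x\to x_0$ in $Q$, with $C,\omega>0$. So
$E\cap Q$ contains points $e'_m\to x_0$ with $g(e'_m)=e_m$, and
$|e'_m-x_0|/|e'_{m+1}-x_0|$ has a finite positive limit. Consecutive points
$e'_m$ are thus at bounded hyperbolic distance, which proves the claim.

Suppose that a non degenerate compact interval $Y$ misses $E$. Each
$Y_n=f^n(Y)$ lies in the interior of some $Q_n\in\{I_0,\dots,I_k,W\}$, and
$\rho_n=|Y_n|_{Q_n}$ is positive and bounded. There are two cases.
\begin{itemize}
\item If $Q_n\ne W$, then $\rho_{n+1}\ge|Y_{n+1}|_{[0,1]}\ge\rho_n$. If
moreover $Q_{n+1}\subset J$, then $\rho_{n+1}\ge3\rho_n$. Indeed the hyperbolic
density of $Q_{n+1}$ is at least $4/\ell\ge16$, and that of $[0,1]$ is at most
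$16/3$ on $J$.
\item If $Q_n=W$, then $Y_n$ lies in a lap, because the laps are dense in $W$
and have their endpoints in $E$. Say this lap is above $U=U(v,Q)$, of order
$m$. Then $|Y_{n+1}|_U\ge p\rho_n$ and $f^m$ maps $U$ onto $Q=Q_{n+m+1}$, so
$\rho_{n+m+1}\ge p\rho_n$.
\end{itemize}
Start from $n=0$ and pass to $n+1$ in the first case and to $n+m+1$ in the
second. Since $\rho_n$ is bounded, the second case occurs finitely many times,
and after that $Q_n\subset J$ occurs finitely many times. So $Y_n\subset I_0$
for all large $n$. This is impossible because $f(x)\ge2x$ on $I_0$.
\end{proof}

\subsection{Computation of the entropies}

For $u\in\{0,\dots,k\}^n$, let $T_u$ be the set of $x$ such that
$f^{i-1}(x)\in I_{u_i}$ for $1\le i\le n$ and $f^n(x)\in W$. It is an interval
mapped homeomorphically onto $W$ by $f^n$. It equals $U(u,W)$ if $u$ does not
contain $0$; otherwise it lies in a piece $U(v,I_0)$. Each lap above the piece
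containing $T_u$ has one subinterval mapped onto $T_u$. We call it a
\emph{return interval} with word $u$ and time $n+1$; it is mapped
homeomorphically onto $W$ by $f^{n+1}$.

The return intervals have disjoint interiors. Every point of $W\setminus E$
that comes back to $W$ lies in one of them, whose time is its first return
time. There are at most $e^{an}$ return intervals with a given word of length
$n$, and there are $(k+1)^n+m_n$ with time $n+1$.

\begin{lem}\label{lem:htop}
One has $\htop(f)=h$, and $f$ has no maximal measure.
\end{lem}

\begin{proof}
The horseshoe bound gives $\htop(f)\ge\frac1{n+1}\log m_n$, so $\htop(f)\ge h$
by \eqref{eq:mn}. It remains to show that $h_\mu<h$ for every ergodic $\mu$
without atom. If $\mu(W)=0$, then $h_\mu\le\log(k+1)<h$ by
Lemma~\ref{lem:monotone} and Theorem~\ref{theo:katok}.

Suppose that $\mu(W)>0$. The return intervals $R$, with times $t_R$, form a
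partition of $W$ up to a null set. It is generating for the first return map:
the points with a given sequence of return intervals form an interval with
infinitely many iterates in $W$, which is a point by Lemma~\ref{lem:exact}. By
\eqref{eq:theta} and \eqref{eq:mn}, and since $h$ is large,
\[
\sum_Re^{-ht_R}=\sum_{n\ge0}\big((k+1)^n+m_n\big)e^{-h(n+1)}
\le e^{-h}\Big(\frac3{1-\theta}+2\Big)<1.
\]
Put $q_R=\mu(R)/\mu(W)$. Kac's formula gives $\sum q_Rt_R=1/\mu(W)$. By
Jensen's inequality,
\[
-\sum_Rq_R\log q_R\le h\sum_Rq_Rt_R+\log\sum_Re^{-ht_R}<\frac h{\mu(W)}.
\]
The left-hand side bounds the entropy of the first return map, which is
$h_\mu/\mu(W)$ by Abramov's formula. Hence $h_\mu<h$.
\end{proof}

\begin{lem}\label{lem:hloc}
One has $\hloc(f)=a$.
\end{lem}

\begin{proof}
Let $\Delta$ be the set of endpoints of $I_1,\dots,I_k$. All its forward images
lie in $\{0,1\}$. Given $N$, choose $\eps<\ell/2$ such that, if a point is
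within $\eps$ of $\Delta$, then its next $N$ iterates are not. A point outside
$E$ has a unique itinerary with respect to $I_0,\dots,I_k,W$. For
$y\in B_n(x,\eps)\setminus E$, the symbol at time $i<n$ is determined by $x$
unless $f^i(x)$ is within $\eps$ of $\Delta$, and in that case there are two
possibilities. So these points have at most $2^{n/N+1}$ itineraries of length
$n$.

Fix one itinerary, and let $t$ be its last time in $W$. The itinerary
prescribes the words of the return intervals visited before time $t$, so there
are at most $e^{an}$ choices for the sequence of these intervals. On the set of
points corresponding to one choice, $f^0,\dots,f^t$ are monotone. On the image
of this set by $f^{t+1}$, the maps $f^0,\dots,f^{n-t-2}$ are monotone. By
Lemma~\ref{lem:monotone}, applied twice, the set is a union of at most
$(n/\delta+1)^2$ sets of $d_n$-diameter less than $\delta$. The same bound
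holds if the itinerary does not visit $W$. As $E$ is countable and Bowen balls
are open, a $(2\delta,n)$-separated subset of $B_n(x,\eps)$ can be perturbed
into a $(\delta,n)$-separated subset of $B_n(x,\eps)\setminus E$. Therefore
\[
s_n(2\delta,B_n(x,\eps))\le2^{n/N+1}e^{an}(n/\delta+1)^2.
\]
Thus $\hloc(f)\le a+(\log2)/N$ for all $N$.

Conversely, let $v\in\CL'_n$ and $U=U(v,W)$, and let $X$ be the set of points
whose $f^{n+1}$-orbit stays in $W_U$. The horseshoe bound gives
$\htop(X,f)\ge\frac1{n+1}\log M_n$, which tends to $a$. We have $X\subset W_U$
and $f^n(X)\subset I_{v_n}\cap f^{-1}(W_U)$, and the diameters of these two
sets tend to $0$ as $n\to\infty$. The sets $f^i(X)$, $1\le i<n$, are smaller
than $f^n(X)$, because $f^{n-i}$ expands them. So for any $\eps$ and large $n$,
$X$ lies in a Bowen ball of radius $\eps$ of every order. Hence
$\hloc(f,\eps)\ge a$.
\end{proof}

\begin{lem}\label{lem:hcrit}
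One has $\hcr(f)=c$.
\end{lem}

\begin{proof}
The map $f$ is strictly decreasing on any subinterval of $W$ that meets no
$W_U$ with $M(U)>1$. So $C(f)$ lies in the closure of the set formed by
$\Delta$ and the endpoints of the laps above such pieces $U$. It follows that,
for every $n$, the set $f(C(f))$ is covered by the intervals $I_v$,
$v\in\CL_n$, and at most $2+2ne^{cn}$ further points. Lemma~\ref{lem:monotone}
gives $\hcr(f)\le c$.

If $n$ is large then $M_n\ge3$, so both endpoints of $U(v,W)$ are in $f(C(f))$
for all $v\in\CL_n$. Let $y_v$ be the endpoint with $f^n(y_v)=\min W\in J$.
Then $f^{i-1}(y_v)\in I_{v_i}\cap f^{-1}(J)$ for $1\le i\le n$. The $k$ compact
sets $I_j\cap f^{-1}(J)$, $j\geq 1$, are disjoint, so the points $y_v$ are
$(\delta,n)$-separated for some $\delta$ independent of $n$. Hence
$\hcr(f)\ge c$.
\end{proof}

Lemmas~\ref{lem:smooth} to~\ref{lem:hcrit} prove Theorem~\ref{theo:mixing}.

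\subsection{All possible values of the three entropies}

Two cases are not covered by Theorem~\ref{theo:mixing}: $c=h$, and small $h$.
We reach them with maps that are not mixing. Call a $C^r$ map of a compact
interval \emph{suitable} if it has no maximal measure, if it is flat or has
positive derivative at the left endpoint, and if it is flat or has negative
derivative at the right endpoint. The maps built above are suitable.

\begin{lem}\label{lem:full}
If $h\ge h_0$ and $\eta\le a\le h$, there is a suitable map with
$\htop=\hcr=h$ and $\hloc=a$.
\end{lem}

\begin{proof}
Let $f$ be the map built above for $c=h-a$ and $\Lambda=e^{r(r+2)h}$. Put
$\xi=1/(r+1)$. The \emph{gap sum} of a compact set is $\sum|O|^\xi$, taken over
the bounded components $O$ of its complement. We first build a compact set
$S\subset[0,1]$ of zero length and finite gap sum, with $\htop(S,f)=h$.

Consider the laps above the pieces $U(v,W)$, $v\in\CL_n'$. Their number $N_n$
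is $e^{hn+o(n)}$. They lie in $W'=\Phi^{-1}(J)$, a compact interval in the
interior of $W$. Let $S_n$ be the set of points whose $f^{n+1}$-orbit stays in
these laps; then $\htop(S_n,f)\to h$. Recall that $f^{n-1}$ is affine on
$U(v,W)$. So on each of these laps, $f^{n+1}$ is an affine map onto $[0,1]$
followed by one of finitely many homeomorphisms $[0,1]\to W$. These do not
depend on $n$, and their derivatives do not vanish on $(0,1)$. Hence the
inverse branches of $f^{n+1}$ on $W'$ are $C\ell_n$-Lipschitz, with $C$
independent of $n$. The set $S_n$ is the attractor of these $N_n$ maps. Since
$\ell_n^\xi=e^{-(r+2)hn/(r+1)+o(n)}$, we have $N_n(C\ell_n)^\xi<1$ for large
$n$. Then $S_n$ has zero length, and its gap sum is at most
$\sum_{j\ge0}N_n^{j+1}(C\ell_n)^{j\xi}<\infty$.

Let $g=(f|_{I_0})^{-1}$. The intervals $g^q(W')$ are disjoint and converge to
$0$, and the Lipschitz constant of $g^q$ on $W'$ tends to $0$. For large $n$
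choose increasing integers $q_n$ such that $g^{q_n}(S_n)$ lies in $[0,2^{-n}]$
and has gap sum at most $2^{-n}$. The set
$S=\{0,1\}\cup\bigcup_ng^{q_n}(S_n)$ has the required properties.

We extend $f$ to $[0,2]$ by repeating on $[1,2]$ the construction made on $W$,
now with an increasing homeomorphism onto $[0,1]$. The pieces are the closures
of the gaps $O$ of $S$. Above each one we put three laps, of length
proportional to $|O|^\xi$. On these laps $|f^{(j)}|$ is at most a constant
times $|O|^{1-j\xi}$, which tends to $0$ with $|O|$ for $1\le j\le r$. As in
Lemma~\ref{lem:smooth}, the extension is $C^r$ and flat at $1$ and $2$. It maps
$[0,2]$ onto $[0,1]$, so its invariant measures, its entropy and its local
entropy are those of $f$. The image of its critical set contains the endpoints
of the gaps, hence contains $S$. So $\hcr=h$.
\end{proof}

The next lemma is a smooth form of the classical square root construction.

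\begin{lem}\label{lem:half}
If $F$ is suitable, there is a suitable map $g$ for which each of $\htop$,
$\hloc$ and $\hcr$ is half of its value for $F$.
\end{lem}

\begin{proof}
We may assume that $F$ acts on $[0,1]$. Define $g$ on $[-1,2]$ by
$g(x)=1+F(-x)$ on $[-1,0]$ and $g(x)=1-x$ on $[1,2]$. By the condition on $F$
at $0$, we can complete $g$ into a $C^r$ map that is strictly decreasing on
$[0,1]$. The map $g$ satisfies the conditions at the endpoints.

The two intervals forming $X=[-1,0]\cup[1,2]$ are exchanged by $g$, and $g^2$
is conjugate to $F$ on each of them. An orbit either enters $X$ or stays in
$[0,1]$, where $g$ is monotone. So the ergodic measures of positive entropy are
carried by $X$. Hence $\htop(g)=\htop(F)/2$ and $g$ has no maximal measure. The
sets $C(g)$ and $-C(F)$ differ by a finite set, so $\hcr(g)=\hcr(F)/2$.

Finally, sort the points of a Bowen ball $B_n(x,\eps)$ according to the time
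$t\le n$ at which they enter $X$, with $t=n$ if they have not entered before.
Lemma~\ref{lem:monotone} applies before time $t$. For $t<n$, their images by
$g^t$ lie in a Bowen ball of $g|_X$ of radius $2\eps$ and order $n-t$.
Therefore $\hloc(g)=\hloc(g|_X)=\hloc(F)/2$.
\end{proof}

\begin{theo}\label{theo:main}
Let $r\ge0$ be an integer and let $0\le a,c\le h<\infty$. The following
properties are equivalent:
\begin{enumerate}
\item there is a $C^r$ map $f\colon[0,1]\to[0,1]$ with no maximal measure such
that $\htop(f)=h$, $\hloc(f)=a$ and $\hcr(f)=c$;
\item $a>0$ and $h\le a+c$.
\end{enumerate}
\end{theo}

\begin{proof}
Property (i) implies (ii) by \cite{Mis2} and Theorem~\ref{theo:existence}.
Assume (ii); we may suppose that $r\ge2$. Put $\eta=h-c$ if $c<h$ and $\eta=a$
if $c=h$, and choose $j\ge0$ with $2^jh\ge h_0$. The construction of
Theorem~\ref{theo:mixing} in the first case, and Lemma~\ref{lem:full} in the
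second, give a suitable map with entropies $(2^jh,2^ja,2^jc)$. We apply
Lemma~\ref{lem:half} $j$ times and rescale the interval.
\end{proof}

\begin{rem}
For any $a>0$ and large $h$, Theorem~\ref{theo:mixing} with $\eta=a$, $c=h-a$
and $\Lambda=e^{rh}$ gives a mixing $C^r$ map without maximal measure such that
\[
a=\hloc(f)<\htop(f)=\hloc(f)+\hcr(f)=\tfrac1r\log\|f'\|_\infty.
\]
The loop graph formed by its return intervals is transient with entropy $h$, so
its local entropy is $h$ by Corollary~\ref{cor:markov}. Passing from an
interval map to a Markov chain that represents it can thus raise the local
entropy by the whole entropy of the critical set. This is why
Theorem~\ref{theo:ruette} does not carry over to the interval.
\end{rem}

\end{document}
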